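\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb R}
\newcommand{\uloc}{L^1_{\rm uloc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\proofstep}[1]{\leavevmode\par\medskip\noindent\textbf{#1}\enspace}
\allowdisplaybreaks[2]
\title{Global well-posedness and uniform amplitude bounds\\
for the Degasperis--Procesi equation\\ with non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}
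\begin{document}
\maketitle

\begin{abstract}
We prove that the Degasperis--Procesi equation on the line has a unique
global entropy solution for every initial datum in $\uloc$.
No decay, periodicity, smallness, or sign condition is imposed.
The solution becomes bounded immediately and stays uniformly bounded
as $t\to\infty$. For bounded data it satisfies
$\|u(t)\|_{L^\infty}\le C\|u_0\|_{L^\infty}$ for all $t\ge0$,
with an absolute constant $C$.
It also obeys the one-sided estimate $u_x\le(u^2+t^{-2})^{1/2}$,
which does not involve the data.
The proof measures the amplitude by a constrained variational problem
related to the Lax operator. An exact cancellation shows that the value
of this problem is almost nonincreasing in time, even when shocks form.
\end{abstract}

\section{Introduction}

This paper concerns the initial value problem for the
Degasperis--Procesi (DP) equation \cite{DP}:
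\begin{equation}\label{dp}
\begin{cases}
u_t+\bigl(\tfrac12u^2\bigr)_x+p_x=0,\qquad t>0,\ x\in\R,\\[2pt]
p=\tfrac32P*u^2,\qquad P(x)=\tfrac12e^{-|x|},\\[2pt]
u(0)=u_0.
\end{cases}
\end{equation}
In terms of the momentum $m=u-u_{xx}$, smooth solutions satisfy
\[
m_t+um_x+3u_xm=0.
\]
Degasperis, Holm, and Hone \cite{DHH} found its Lax pair and its
peakons $ce^{-|x-ct|}$. Lundmark and Szmigielski \cite{LS} analyzed
the associated third-order spectral problem, and Constantin and Lannes
\cite{CL} justified the equation as a shallow-water model.

Yin \cite{Yin} proved local well-posedness in $H^r(\R)$, $r>3/2$.
Y.~Liu and Yin \cite{LiuYin} gave conditions for global existence and
for wave breaking. Luo, Ye, and Yin \cite{LYY} recently showed that a
smooth Sobolev solution breaks exactly when $m_0(a)>0>m_0(b)$ for
some $a<b$.

Wave breaking can produce shocks \cite{Lundmark}, so a global theory
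has to allow discontinuous solutions. Coclite and Karlsen developed
such a theory. They proved well-posedness of entropy solutions for data
in $L^1\cap BV$ \cite{CK06}, for data in $L^1\cap L^\infty$
\cite{CK08}, and for periodic data \cite{CK15}. They also constructed
weak solutions in $L^2\cap L^4$ \cite{CK06}.
These results rest on the quadratic energy
$\int u(1-\partial_x^2)(4-\partial_x^2)^{-1}u\,dx$.
This energy bounds $p_x$ and leads to estimates of the form
\begin{equation}\label{old}
\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}+C\|u_0\|_{L^2}^2\,t;
\end{equation}
see \cite{CK06,LiuYin}. For strong solutions that never break,
\cite{LYY} contains a bound that is uniform in time, again in terms
of $\|u_0\|_{L^2}$.

When the term $p_x$ is removed, \eqref{dp} becomes the Burgers
equation. Its entropy solutions exist for all bounded data and satisfy
the maximum principle \cite{Kruzhkov}. For DP, the same argument gives
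only $\frac d{dt}\|u\|_{L^\infty}\le\frac34\|u\|_{L^\infty}^2$,
which allows the amplitude to blow up, and \eqref{old} is void for a
bore or a quasi-periodic wave train. Two basic questions arise.
Does every bounded datum generate a global entropy solution?
If so, can a wave grow without bound by drawing on the infinite energy
around it? To our knowledge, both questions were open.

For other integrable equations, global existence without decay has
been obtained only recently. We refer to \cite{Klaus,KWXZ} for the
cubic Schr\"odinger equation and to \cite{KdV} for the
Korteweg--de Vries equation. Wang \cite{Wang} treated the
Benjamin--Ono equation with smooth bounded data and obtained bounds
that grow polynomially in time. For the Camassa--Holm equation,
Grunert, Holden, and Raynaud \cite{GHR} constructed conservative
solutions with constant limits at infinity.
The DP equation presents two further difficulties: its Lax operator is
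not self-adjoint, and its spectrum is not conserved once shocks appear.

We answer both questions. Entropy solutions exist globally for all
uniformly locally integrable data, and they satisfy the maximum
principle up to an absolute constant.

\subsection{Notation}

Functions are real-valued, and integrals without limits are over $\R$.
The letter $C$ denotes a positive absolute constant, not always the
same one. We write $f_\pm=\max\{\pm f,0\}$,
$H^\infty=\bigcap_kH^k(\R)$, and $\check f(x)=-f(-x)$.
The reflection $u\mapsto\check u$ preserves \eqref{dp}.
With $I$ ranging over intervals, set
\[
\|f\|_{\uloc}=\sup_{|I|\le1}\int_I|f|\,dx,\qquad
[f]=\sup_{|I|\le1}\Bigl|\int_If\,dx\Bigr|.
\]
Thus $[f]\le\|f\|_{\uloc}\le\|f\|_{L^\infty}$.
Let $w_a(x)=e^{-|x-a|/2}$ and $L^1_w=L^1(w_0\,dx)$.
The norm $\sup_a\int w_a|f|\,dx$ is equivalent to $\|f\|_{\uloc}$.

An \emph{entropy solution} of \eqref{dp} on $[0,T]$ is a function
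$u\in C([0,T];L^1_w)$ with $u(0)=u_0$ and the following two properties.
First, $t\mapsto\|u(t)\|_{L^\infty}$ is integrable on $(0,T)$ and
bounded on compact subsets of $(0,T]$. Second,
\begin{equation}\label{entropy}
S(u)_t+F(u)_x+S'(u)p_x\le0\quad\text{in }\mathcal D'((0,T)\times\R)
\end{equation}
whenever $S\in C^2(\R)$ is convex and $F'(k)=kS'(k)$.
This is the entropy condition of \cite{CK06}.
The choices $S(k)=\pm k$ give the equation in distributions.
A solution is \emph{global} if it has these properties for every $T$.

\subsection{Main results}

\begin{theorem}[Global well-posedness]\label{thm:global}
For every $u_0\in\uloc$, problem \eqref{dp} has a global entropy
solution, which is unique on each interval $[0,T]$.
If $u$ and $\tilde u$ are two solutions with
$[u_0],[\tilde u_0]\le M$, then
\begin{equation}\label{lipschitz}
\|u(t)-\tilde u(t)\|_{\uloc}
\le Ce^{CMt}\|u_0-\tilde u_0\|_{\uloc},\qquad t\ge0.
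\end{equation}
\end{theorem}

\begin{remark}
The space $\uloc$ contains $L^r(\R)$ for $1\le r\le\infty$ and all
locally integrable periodic functions. It therefore contains the
classes of data treated in \cite{CK06,CK08,CK15}.
The pressure $p$ may be infinite at $t=0$.
\end{remark}

\begin{theorem}[Uniform amplitude bound]\label{thm:bound}
There is an absolute constant $C$ such that every solution in
Theorem~\ref{thm:global} satisfies
\begin{equation}\label{smoothing}
\|u(t)\|_{L^\infty}\le C\Bigl([u_0]+\sqrt{[u_0]/t}\Bigr),\qquad t>0.
\end{equation}
If $u_0\in L^\infty$, then
\begin{equation}\label{maxprinciple}
\sup_{t\ge0}\|u(t)\|_{L^\infty}\le C\|u_0\|_{L^\infty}.
\end{equation}
\end{theorem}

\begin{remark}
For decaying data, \eqref{maxprinciple} removes both the growth in time
and the $L^2$ norm from \eqref{old}. For periodic data, the bound does
not depend on the period. Constants and peakons show that the amplitude
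need not decay. We do not determine the best value of $C$.
\end{remark}

\begin{theorem}[One-sided estimate]\label{thm:oleinik}
Every solution in Theorem~\ref{thm:global} satisfies, for each $t>0$,
\begin{equation}\label{oleinik}
u_x(t)\le\sqrt{u(t)^2+t^{-2}}\quad\text{in }\mathcal D'(\R).
\end{equation}
\end{theorem}

\begin{remark}
The Oleinik estimate of \cite{CK06} has the form $u_x\le K_T(1+1/t)$
for $t\le T$, where $K_T$ depends on $T$ and on the data.
By \eqref{smoothing} and \eqref{oleinik}, the variation of $u(t)$ on
any unit interval is at most $C([u_0]+1/t)$.

If $u$ is a bounded $C^1$ solution on $[0,T]\times\R$, then
$u(T-t,-x)$ is an entropy solution. Applying \eqref{oleinik} to it gives
\[
u_0'(x_0)<-|u_0(x_0)|\quad\Longrightarrow\quad
T\le\bigl(u_0'(x_0)^2-u_0(x_0)^2\bigr)^{-1/2}.
\]
The blow-up condition on the left is due to Brandolese \cite{Brandolese}
for the Camassa--Holm equation and to Luo, Ye, and Yin \cite{LYY}
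for DP with Sobolev data.
\end{remark}

\subsection{Main ideas}

The spectral problem for DP is
$c(\partial_x-\partial_x^3)\psi=m\psi$, and the eigenvalue of a peakon
is its height. This suggests measuring $u$ by its largest eigenvalue.
Write $\psi=\sqrt\rho\,e^{\theta}$ and $\psi^*=\sqrt\rho\,e^{-\theta}$,
and set $s=\rho'/\rho$ and $3q^2=1-s^2/4-s'$. Formally,
\[
\int\psi^*(\partial_x-\partial_x^3)\psi\,dx
=\int\rho\,(3q^2\theta'-\theta'^3)\,dx,
\]
and the maximum over $\theta'\ge0$ is $2\int\rho q^3\,dx$.
We are thus led to maximize
\[
\frac{\int u(\rho-\rho'')\,dx}{2\int\rho q^3\,dx}
\]
over positive weights $\rho$. This is a third-order analogue of the
Donsker--Varadhan formula \cite{DV}. The computation is only a
motivation, and no spectral theory is used in the proofs.

We impose the constraint $q\ge s_+/2$ on the weight. With this
constraint, the viscous term has a favorable sign up to an error of the
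order of the viscosity. At a maximizer, the contribution of the
nonlinear terms is an exact derivative, except on the set where the
constraint is active. On that set the remainder is nonpositive unless
$u<0$ and $\rho'>0$. Hence the maximum can grow only through a negative
wave lying to the left of the bulk of the weight.

The one-sided estimate controls this last effect. It shows that $u$
needs a distance of about $2\log t$ to pass from negative to positive
values of unit size. We prove that the maximizing weight grows across
this gap at an exponential rate larger than $1/2$.
The remainder is therefore $O(t^{-21/20})$, which is integrable in time.

Two techniques come from recent work. In the proof of the one-sided
estimate, we keep the pressure at the extremal point and bound it from
below by means of the slope inequality itself. Luo, Ye, and Yin
\cite{LYY} used this device for strong solutions; after time reversal,
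their differential inequality gives $u_x\le|u|+1/t$ before breaking.
For stability we use an exponentially weighted $L^1$ estimate that is
closed by $|P_x|\le P$, as S.~Liu and Yin \cite{GX} do for the
Geng--Xue system.

Section~\ref{sec:prelim} recalls the stability and approximation tools.
Section~\ref{sec:onesided} contains the one-sided and short-time
estimates. We study the variational problem in Section~\ref{sec:var}
and use it to bound the amplitude in Section~\ref{sec:bound}.
The three theorems are proved in Section~\ref{sec:global}, and
Section~\ref{sec:examples} applies them to particular data.

\section{Preliminaries}\label{sec:prelim}

For bounded $u$, the pressure satisfies $p_{xx}=p-\frac32u^2$ and
\begin{equation}\label{pressure}
p-p_x=\frac32\int_{-\infty}^xe^{y-x}u(y)^2\,dy,\qquad
p+p_x=\frac32\int_x^\infty e^{x-y}u(y)^2\,dy.
\end{equation}
In particular, $|p_x|\le\frac34\|u\|_{L^\infty}^2$.
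The next lemma is the local inequality given by Kru\v zkov's doubling
of variables. It applies because $u$ is bounded, and $p_x$ is bounded
and continuous, away from $t=0$.

\begin{lemma}[\cite{Kruzhkov,CK06}]\label{lem:kato}
Two entropy solutions $u,\tilde u$, with pressures $p,\tilde p$, satisfy
\[
\partial_t|u-\tilde u|
+\partial_x\Bigl(\frac{u+\tilde u}2|u-\tilde u|\Bigr)
\le|p_x-\tilde p_x|\quad\text{in }\mathcal D'((0,T)\times\R).
\]
\end{lemma}

\begin{lemma}\label{lem:stability}
For two entropy solutions, every $a\in\R$, and $0\le t\le T$,
\[
\int w_a|u(t)-\tilde u(t)|\,dx
\le\exp\Bigl(4\int_0^t\bigl(\|u\|_{L^\infty}
+\|\tilde u\|_{L^\infty}\bigr)d\tau\Bigr)
\int w_a|u_0-\tilde u_0|\,dx.
\]
\end{lemma}

\begin{proof}
We have $|w_a'|\le w_a/2$ and $P*w_a\le2w_a$. Since $|P_x|\le P$,
\[
|p_x-\tilde p_x|\le\tfrac32\|u+\tilde u\|_{L^\infty}\,P*|u-\tilde u|.
\]
Test Lemma~\ref{lem:kato} on $[t_1,t]$, $t_1>0$, with smooth compactly
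supported approximations of $w_a$. Apply Gronwall's inequality and let
$t_1\downarrow0$.
\end{proof}

All a priori estimates will be proved for the viscous problem
\begin{equation}\label{viscous}
u_t+uu_x+p_x=\varepsilon u_{xx},\qquad p=\tfrac32P*u^2,\qquad
u(0)=u_0\in C_c^\infty(\R),
\end{equation}
which is also invariant under $u\mapsto\check u$.

\begin{lemma}[{\cite[Section 2]{CK06}}]
For every $\varepsilon>0$, problem \eqref{viscous} has a unique global
solution that belongs to $C^1([0,\infty);H^k)$ for all $k$.
\end{lemma}

The maximum principle for $\partial_t+u\partial_x-\varepsilon\partial_x^2$
gives $\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}
+\frac34\int_0^t\|u\|_{L^\infty}^2d\tau$. Consequently,
\begin{equation}\label{localbound}
\|u(t)\|_{L^\infty}\le2\|u_0\|_{L^\infty}
\quad\text{if }2t\|u_0\|_{L^\infty}\le1.
\end{equation}

\begin{lemma}\label{lem:sinh}
Let $\delta>0$, and let $u\in C^1(\R)$ satisfy
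\begin{equation}\label{slope}
u'\le\sqrt{u^2+\delta^2}.
\end{equation}
Then $\check u$ satisfies \eqref{slope}, and $\arsinh(u(x)/\delta)-x$
is nonincreasing. If $u(x)\ge0$, then
\begin{equation}\label{lefttail}
u(x+z)\ge u(x)e^z+\delta\sinh z,\qquad z\le0.
\end{equation}
Moreover, $\|u\|_{L^\infty}\le3[u]/\ell+3\delta\ell$ for $0<\ell\le1$.
\end{lemma}

\begin{proof}
The first two assertions follow by differentiation. For $z\le0$,
the monotonicity gives
$u(x+z)\ge u(x)\cosh z+\sqrt{u(x)^2+\delta^2}\,\sinh z$,
which implies \eqref{lefttail}. Integrating \eqref{lefttail} over
$[-\ell,0]$, we find $[u]\ge\ell u(x)/3-\delta\ell^2$.
Negative values of $u$ are treated by reflection.
\end{proof}

\section{One-sided and short-time estimates}\label{sec:onesided}

In this section, $u$ is a solution of \eqref{viscous}.

\begin{proposition}\label{prop:oleinik}
Let $t_*=(1+\|u_0'\|_{L^\infty})^{-1}$ and
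$\delta(t)=(t+t_*)^{-1}+\varepsilon$. Then
$u_x<\sqrt{u^2+\delta(t)^2}$ for all $t\ge0$.
In particular, $u(t)$ satisfies \eqref{slope} with $\delta=2/t$
when $0<t\le1/\varepsilon$.
\end{proposition}

\begin{proof}
Set $z=u_x-\sqrt{u^2+\delta^2}$. This function is negative at $t=0$
and tends to $-\delta(t)$ as $|x|\to\infty$, locally uniformly in $t$.
Suppose that it first vanishes at $(t_1,x_1)$.
By reflection, we may assume that $u(t_1,x_1)=\delta\sinh\theta$ with
$\theta\ge0$. Then $u_x(t_1,x_1)=\delta\cosh\theta$.

Let $D=\partial_t+u\partial_x-\varepsilon\partial_x^2$, so that
$Du=-p_x$ and $Du_x=-u_x^2+\frac32u^2-p$. At $(t_1,x_1)$,
\[
0\le\cosh\theta\,Dz
=\delta^2\cosh\theta\bigl(\tfrac12\sinh^2\theta-1\bigr)
-(p\cosh\theta-p_x\sinh\theta)+\varepsilon\delta-\delta'.
\]
Since $z(t_1,\cdot)\le0$, Lemma~\ref{lem:sinh} gives
$u(t_1,x_1-\theta+y)\ge\delta\sinh y$ for $0\le y\le\theta$.
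By \eqref{pressure},
\[
p\cosh\theta-p_x\sinh\theta\ge\tfrac12e^\theta(p-p_x)
\ge\frac34\delta^2\int_0^\theta e^y\sinh^2y\,dy.
\]
Hence $0\le\delta^2f(\theta)+\varepsilon\delta-\delta'$, where
\[
f(\theta)=\cosh\theta\bigl(\tfrac12\sinh^2\theta-1\bigr)
-\frac34\int_0^\theta e^y\sinh^2y\,dy.
\]
We have $f(0)=-1$ and $f'(\theta)=-\frac34e^{-\theta}\sinh^2\theta\le0$.
It follows that
\[
0\le-\delta^2+\varepsilon\delta-\delta'=-\frac{\varepsilon}{t_1+t_*},
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:short}
Let $M=[u_0]>0$. For $0<t\le\min\{(400M)^{-1},\varepsilon^{-1}\}$,
\[
\|u(t)\|_{L^\infty}\le105\sqrt{M/t}.
\]
\end{proposition}

\begin{proof}
Let $\Psi(x)=\int_{-\infty}^xu_0\,dy$, so that
$|\Psi(x)-\Psi(a)|\le M(1+|x-a|)$. Set
\[
W=e^{\varepsilon t\partial_x^2}\Psi,\qquad
Q=\frac12\int_0^te^{\varepsilon(t-\tau)\partial_x^2}u(\tau)^2\,d\tau\ge0,
\qquad Z=W-Q.
\]
Duhamel's formula gives $u=\partial_x(W-Q-3P*Q)$. Therefore
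\[
Z_t-\varepsilon Z_{xx}=-\tfrac12(Z_x-3P_x*Q)^2.
\]
Suppose that $Q\le8M$ on $[0,t_1]\times\R$, with $t_1$ in the stated
range. Then $|3P_x*Q|\le24M$ there. Fix $a\in\R$ and define
\[
B(t,x)=\Psi(a)-M-M\sqrt{1+(x-a)^2}-(313M^2+\varepsilon M)t.
\]
The difference $Z-B$ is positive at $t=0$ and tends to infinity with
$|x|$. At a first zero we would have $|Z_x|\le M$ and $Z_{xx}\ge-M$,
so that $Z_t\ge-\varepsilon M-\frac12(25M)^2>B_t$.
This is impossible, and hence $Z>B$ for $t\le t_1$.
Since $W(t,a)\le\Psi(a)+M(1+\sqrt{2\varepsilon t})$, we obtain
\[
Q(t,a)\le M(3+\sqrt{2\varepsilon t})+(313M^2+\varepsilon M)t\le7M.
\]
By continuity, $Q\le8M$ on the whole stated time interval.
The formula for $u$ then gives $[u(t)]\le33M$.
Apply Lemma~\ref{lem:sinh} with $\delta=2/t$ and $\ell=\sqrt{Mt}$.
\end{proof}

\section{A variational measure of the amplitude}\label{sec:var}

We now define the functional that controls $\|u\|_{L^\infty}$ and
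describe its maximizers. Time plays no role in this section.

\subsection{Admissible weights}

Set
\[
\sigma(s)=1-\tfrac14s^2,\qquad g(s)=\sigma(s)-\tfrac34s_+^2.
\]
A positive function $\rho\in L^1\cap W^{2,1}_{\rm loc}$ is
\emph{admissible} if $s=\rho'/\rho$ satisfies $s'\le g(s)$ almost
everywhere and $N(\rho)<\infty$, where
\begin{equation}\label{defq}
s'=\sigma(s)-3q^2,\qquad q\ge\tfrac12s_+,\qquad
N(\rho)=2\int\rho q^3\,dx.
\end{equation}
The first two relations define $q$. To each weight we associate
\begin{equation}\label{defphi}
\phi=\rho-\rho''=\rho\bigl(3q^2-\tfrac34s^2\bigr).
\end{equation}
Note that $\phi\ge0$ wherever $s\ge0$.

Every admissible weight satisfies $-2\le s\le1$. Indeed, the inequality
$s'\le g(s)$ forces $s$ to blow up to the right of a point where $s<-2$,
and to the left of a point where $s>1$.
It follows that $\rho',\rho''\in L^1$, and so
$\int\rho=\int\phi\le3\int\rho q^2$. H\"older's inequality then gives
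$\int\rho q^2\le\sqrt3\int\rho q^3\le N(\rho)$. Therefore
\begin{equation}\label{mass}
\int\rho\,dx\le3N(\rho),\qquad
\int|\phi|\,dx\le2\int\phi_+\,dx\le6N(\rho).
\end{equation}
For $u\in L^\infty$, define
\[
c_+(u)=\sup_{\rho\ \rm admissible}\frac1{N(\rho)}\int u\phi\,dx,\qquad
c(u)=\max\{c_+(u),c_+(\check u)\}.
\]
By \eqref{mass},
\begin{equation}\label{clip}
c(u)\le6\|u\|_{L^\infty},\qquad
|c(u)-c(\tilde u)|\le6\|u-\tilde u\|_{L^\infty}.
\end{equation}

We shall use two explicit tails. For $b\in[-2,1]$, let
\begin{equation}\label{tails}
\begin{aligned}
\rho_b^-(z)&=(2-b)e^{z}-(1-b)e^{2z},&&z\le0,\\
\rho_b^+(z)&=(2+b)e^{-z}-(1+b)e^{-2z},&&z\ge0.
\end{aligned}
\end{equation}
Both are positive, with value $1$ and derivative $b$ at zero.
For $\rho_b^\pm$, direct computation gives
\[
q=1\pm\tfrac12s\ge\tfrac12s_+,\qquad
\phi=3(1\pm b)e^{-2|z|},\qquad
(\rho q^2)'=\mp2\rho q^3.
\]
Thus each tail satisfies the constraint on its half-line and
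contributes $(1\pm b/2)^2$ to $N$.

\begin{lemma}\label{lem:amplitude}
If a bounded $C^1$ function $u$ satisfies \eqref{slope}, then
$\|u\|_{L^\infty}\le\frac54c(u)+\delta$.
\end{lemma}

\begin{proof}
Suppose that $u(x)\ge0$, and join the two tails with $b=-1$ at $x$.
The resulting weight has $N=5/2$ and $\phi(x+z)=6e^{2z}\one_{z<0}$.
By \eqref{lefttail}, $\frac52c_+(u)\ge2(u(x)-\delta)$.
If $u(x)<0$, apply this to $\check u$.
\end{proof}

\subsection{Maximizers}

From here to the end of Section~\ref{sec:remainder}, we assume that
\begin{equation}\label{H}
u\in H^\infty,\qquad c(u)=c_+(u)=1,\qquad
u'\le\sqrt{u^2+\delta^2},\qquad 0<\delta\le\tfrac12.
\end{equation}
Lemma~\ref{lem:amplitude} gives $\|u\|_{L^\infty}\le\frac54+\delta<2$.

\begin{lemma}\label{lem:existence}
There is an admissible weight with $\int u\phi\,dx=N(\rho)=1$.
\end{lemma}

\begin{proof}
Take admissible $\rho_j$ with $N(\rho_j)=1$ and $\int u\phi_j\to1$.
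Choose a compact interval $K$ outside which $|u|\le1/12$.
By \eqref{mass}, $\int_K|\phi_j|$ is bounded away from zero for large
$j$. On the other hand,
\[
\int_K|\phi_j|\,dx\le3\int_K\rho_j\,dx
+3\Bigl(\int_K\rho_j\,dx\Bigr)^{1/3}.
\]
Since $\int\rho_j\le3$ and $|s_j|\le2$, the functions $\log\rho_j$ are
locally uniformly bounded. Hence $q_j^2$ and $s_j'$ are bounded in
$L^{3/2}_{\rm loc}$. Along a subsequence, $\rho_j\to\rho>0$ and
$s_j\to s$ locally uniformly, and $q_j^2\rightharpoonup q^2$ in
$L^{3/2}_{\rm loc}$. The first two relations in \eqref{defq} pass to
the limit. Lower semicontinuity gives $\rho\in L^1$ and $N(\rho)\le1$.
Since $u$ vanishes at infinity, \eqref{mass} yields
$\int u\phi=\lim\int u\phi_j=1$. Finally, $c_+(u)=1$ forces $N(\rho)=1$.
\end{proof}

Fix this weight. It maximizes $J(\rho)=\int u\phi\,dx-N(\rho)$, and the
maximum is zero. Define $R$ by
\begin{equation}\label{defR}
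\rho(x)R(x)=\int_x^\infty(u\phi-2\rho q^3)\,dy
=-\int_{-\infty}^x(u\phi-2\rho q^3)\,dy.
\end{equation}
The following optimality conditions are a case of Pontryagin's maximum
principle. We derive them directly.

\begin{lemma}\label{lem:EL}
There is $\lambda\in C^1(\R)$ such that $v=\lambda+q$ satisfies
\begin{equation}\label{EL}
v=\max\{u,\lambda+\tfrac12s_+\},\qquad
\lambda'=-R-\tfrac12s\lambda+\tfrac32(vs_+-us_-).
\end{equation}
The functions $s$ and $R$ are $C^1$, and $q$ is locally Lipschitz.
\end{lemma}

\begin{proof}
Put $h=g(s)-s'=3q^2-\frac34s_+^2\ge0$. Then $J=\int\rho L(x,s,h)\,dx$,
where
\[
L=u\bigl(h-\tfrac34s_-^2\bigr)
-2\bigl(\tfrac13h+\tfrac14s_+^2\bigr)^{3/2},\qquad
L_h=u-q,\qquad L_s=\tfrac32(us_--qs_+).
\]
If $h$ vanished almost everywhere, $\log\rho$ would be convex,
contrary to $\rho\in L^1$. So there is a bounded set $E$ of positive
measure on which $h$ is bounded away from zero.
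Let $\lambda$ solve the linear equation
\begin{equation}\label{adjoint}
(\rho\lambda)'=-\rho\bigl(R+L_s+g'(s)\lambda\bigr).
\end{equation}
With $v=\lambda+q$, this is the differential equation in \eqref{EL}.
Nonzero solutions of the homogeneous equation have a fixed sign,
so we can arrange that $\int_E\rho(v-u)\,dx=0$.

Let $k$ be bounded and compactly supported, with $h+\tau k\ge h/2$ for
small $\tau\ge0$. Choose an interval $[a,b]$ containing $E$ and the
support of $k$, and solve
\[
\tilde s'=g(\tilde s)-h-\tau k-\beta\one_E,\qquad\tilde s(a)=s(a).
\]
The value $\tilde s(b)$ is a $C^1$ function of $(\tau,\beta)$ near zero,
and its $\beta$ derivative is negative. The implicit function theorem
gives a $C^1$ function $\beta(\tau)$ with $\beta(0)=0$ and
$\tilde s(b)=s(b)$. Extend $\tilde s$ by $s$ outside $[a,b]$.
Then $\rho_\tau=\rho\exp\int_{-\infty}^x(\tilde s-s)\,dy$ is admissible
for small $\tau\ge0$.

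Set $k_1=k+\beta'(0)\one_E$ and $\xi=\partial_\tau\tilde s|_{\tau=0}$.
The function $\xi$ has compact support and satisfies
$\xi'=g'(s)\xi-k_1$. By \eqref{adjoint},
$(\rho\lambda\xi)'=-\rho(R+L_s)\xi-\rho\lambda k_1$.
Using \eqref{defR} and Fubini's theorem, we obtain
\begin{align*}
0\ge\frac d{d\tau}J(\rho_\tau)\Big|_{\tau=0^+}
&=\int\rho\bigl((R+L_s)\xi+L_hk_1\bigr)\,dx\\
&=-\int\rho(v-u)k_1\,dx=-\int\rho(v-u)k\,dx.
\end{align*}
Nonnegative $k$ give $v\ge u$ almost everywhere. Taking $k=-\one_{E'}$,
with $E'$ bounded and $\inf_{E'}h>0$, gives $v=u$ almost everywhere
on $\{h>0\}$. Since $h=0$ means $q=s_+/2$, the first relation in
\eqref{EL} follows. Thus $q=\max\{u-\lambda,s_+/2\}$ has a continuous
representative. The stated regularity follows from the equations for
$s$, $R$, and $\lambda$.
\end{proof}

If $s=-2$ at some point, then $s\ge-2$ and $s'\le g(s)$ imply that
$s=-2$ and $q=0$ from that point on. We set
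\[
x_*=\inf\{x:s(x)=-2\}\in(-\infty,\infty].
\]
The value $-\infty$ is excluded because $\rho$ is integrable.

\begin{lemma}\label{lem:bounds}
We have $|R|+q\le C$ on $\R$ and $|\lambda|+|\lambda'|\le C$ on
$(-\infty,x_*)$. Moreover,
\begin{equation}\label{Rupper}
R(x)\le\bigl(1-\tfrac12s(x)\bigr)^2
+9\int_{-\infty}^xe^{2(y-x)}|u(y)|\,dy.
\end{equation}
\end{lemma}

\begin{proof}
\proofstep{Step 1. Bounds for $R$.}
Replace $\rho$ on $(-\infty,x]$ by $\rho(x)\rho^-_{s(x)}(\cdot-x)$.
The new weight is admissible, so its value of $J$ is nonpositive:
\[
R(x)+3(1-s(x))\int_{-\infty}^xe^{2(y-x)}u\,dy
-\bigl(1-\tfrac12s(x)\bigr)^2\le0.
\]
This proves \eqref{Rupper}. Replacing the right half of $\rho$ by the
other tail gives $R\ge-C$.

\proofstep{Step 2. The lower bound for $\lambda$.}
By \eqref{EL}, $|\lambda'|\le C(1+|\lambda|)$.
On a unit interval $I$, \eqref{defq} gives $3\int_Iq^2\,dx\le4$.
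So $I$ contains a point where $q\le2$, and there
$\lambda\ge u-q\ge-4$. Gronwall's inequality for $\lambda_-$ yields
$\lambda\ge-C$ on $I$. Hence $q\le C$.

\proofstep{Step 3. The upper bound for $\lambda$.}
Where $\lambda>2$, we have $q=s_+/2$, and therefore
\[
s'=g(s)\ge0,\qquad\lambda'\ge\tfrac12|s|\lambda-C_1
\]
with an absolute constant $C_1>0$. Suppose that $\lambda(x_0)>2+6C_1$.
As long as $\lambda>2+4C_1$, we have
$\lambda'\ge-C_1\one_{\{|s|\le1/2\}}$.
Since $g\ge3/4$ on $[-1/2,1/2]$, the function $s$ stays in that range
over a length of at most $4/3$. Thus $\lambda>2+4C_1$ and $s'=g(s)$ on
all of $[x_0,\infty)$. If $s(x_0)>-2$, then $s\to1$, contrary to
$\rho\in L^1$. Hence $x_0\ge x_*$.
\end{proof}

\section{The uniform amplitude bound}\label{sec:bound}

We keep the assumptions \eqref{H} and the maximizer of
Section~\ref{sec:var}. Almost everywhere on
$\{v=u\}\cap(-\infty,x_*)$ we have $q'=u'-\lambda'$, and elsewhere
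$q=s_+/2$. Differentiating \eqref{defphi} and using
Lemma~\ref{lem:bounds}, we find
\begin{gather}
3\rho'+\phi'=\rho\bigl(6qq'+\tfrac{15}2sq^2+\tfrac32s\sigma\bigr),
\label{third}\\
\bigl|\phi'-6\rho q\,u'\one_{\{v=u\}}\bigr|\le C\rho.
\label{phiprime}
\end{gather}
In particular, $\phi'\in L^1$ and $P*\phi'=\rho'$.
Integration by parts gives
\begin{equation}\label{nonlinear}
-\int(uu'+p')\phi\,dx=\frac12\int u^2(3\rho'+\phi')\,dx.
\end{equation}
We first reduce the right side to an integral over the open set
\[
\Omega=\{x:\ s(x)>0,\ v(x)>u(x)\},
\]
and then show that this integral is small.

\subsection{The cancellation}

\begin{proposition}\label{prop:cancel}
Under \eqref{H},
\[
\int u^2(3\rho'+\phi')\,dx\le3\int_\Omega u_-^2\rho\,dx.
\]
\end{proposition}

\begin{proof}
\proofstep{Step 1. A polynomial identity.}
Regard $s,q,\lambda,R$ as independent variables, with $v=\lambda+q$
and $\sigma=1-s^2/4$. Define
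\[
\Phi=\tfrac32q^4+4\lambda q^3+3\lambda^2q^2
+\bigl(1-\tfrac34s^2\bigr)\lambda^2+2s\lambda R-2R^2+\tfrac12\sigma^2.
\]
Its partial derivatives are
\begin{align*}
\Phi_q&=6qv^2,&
\Phi_\lambda&=4q^3+6\lambda q^2+\bigl(2-\tfrac32s^2\bigr)\lambda+2sR,\\
\Phi_R&=2s\lambda-4R,&
\Phi_s&=2\lambda R-\tfrac32s\lambda^2-\tfrac12s\sigma.
\end{align*}
They satisfy
\begin{equation}\label{identity}
\begin{aligned}
&s\Phi+(\sigma-3q^2)\Phi_s
+\bigl(s\lambda+\tfrac32sq-R\bigr)\Phi_\lambda\\
&\qquad+\bigl(\tfrac34s^2v-sR-3\lambda q^2-q^3\bigr)\Phi_R
=v^2\bigl(\tfrac{15}2sq^2+\tfrac32s\sigma\bigr).
\end{aligned}
\end{equation}
Indeed, on both sides the coefficients of $q^4,q^3,q^2,q,1$ are
\[
\tfrac{15}2s,\qquad15s\lambda,\qquad
\tfrac{15}2s\lambda^2+\tfrac32s\sigma,\qquad
3s\sigma\lambda,\qquad\tfrac32s\sigma\lambda^2.
\]

\proofstep{Step 2. Evaluation along the maximizer.}
Put $n=v-u\ge0$, and recall that $q=s_+/2$ where $n>0$.
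Equations \eqref{defR} and \eqref{EL} become
\begin{align*}
R'&=\tfrac34s^2v-sR-3\lambda q^2-q^3-\tfrac34ns_-^2,\\
\lambda'&=s\lambda+\tfrac32sq-R+\tfrac32ns_-.
\end{align*}
Where $ns_->0$, we have $q=0$ and $v=\lambda$, so that
$\frac32s_-\Phi_\lambda-\frac34s_-^2\Phi_R=3s_-\sigma v$.
Combining this with \eqref{third} and \eqref{identity}, we obtain
\[
(\rho\Phi)'=v^2(3\rho'+\phi')+3\rho s_-\sigma nv
\quad\text{almost everywhere.}
\]
On $\Omega$ we have $\phi=0$. On $\{n>0,\ s<0\}$ we have
$3\rho'+\phi'=-\frac32\rho s_-\sigma$. The set $\{n>0,\ s=0\}$ is
discrete, since $s'=1$ there. Hence, almost everywhere,
\begin{equation}\label{cancellation}
u^2(3\rho'+\phi')=(\rho\Phi)'-\tfrac32\rho s_-\sigma n^2
+3\rho s(u^2-v^2)\one_\Omega.
\end{equation}
The second term on the right is nonpositive. The third is at most
$3\rho u_-^2\one_\Omega$, because $v>u$ and $0<s\le1$ on $\Omega$.

\proofstep{Step 3. Boundary terms.}
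Integrate \eqref{cancellation} over $(-\infty,x_*)$.
By Lemma~\ref{lem:bounds}, $\Phi$ is bounded on this interval, so
$\rho\Phi$ tends to zero at any infinite endpoint.
If $x_*<\infty$, then $s=-2$ and $q=0$ at $x_*$, and thus
$\Phi(x_*)=-2(\lambda+R)^2(x_*)\le0$.
In that case $3\rho'+\phi'=0$ on $(x_*,\infty)$ by \eqref{third}.
\end{proof}

\subsection{The remainder}\label{sec:remainder}

\begin{proposition}\label{prop:remainder}
There is an absolute constant $\delta_0\in(0,\frac12]$ such that
\eqref{H} with $\delta\le\delta_0$ implies
\[
\int_\Omega u_-^2\rho\,dx\le C\delta^{21/20}.
\]
\end{proposition}

\begin{proof}
Let $\eta\in(0,\frac1{10})$ be a small number, to be fixed in Step~3,
and suppose that $\delta\le\eta$. Until then, constants do not depend on
$\eta$. Fix $x_0\in\Omega$ with $u(x_0)<0$, and put
\[
y_1=\inf\{x>x_0:u(x)=\eta\}\in(x_0,\infty].
\]
We show that $\rho$ grows exponentially from $x_0$ to $y_1$.

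\proofstep{Step 1. Growth inside $\Omega$.}
Let $x_1$ be the right endpoint of the component of $\Omega$ that
contains $x_0$. On $[x_0,x_1)$ we have $q=s/2$, $s'=1-s^2\ge0$, and
$\rho''=\rho$. Therefore
\begin{equation}\label{growthOmega}
\rho(x)\ge\tfrac12e^{x-x_0}\rho(x_0),\qquad x_0\le x<x_1.
\end{equation}
It follows that $x_1<\infty$, $s(x_1)>0$, and $v(x_1)=u(x_1)$.
On $[x_0,x_1]$ we have $v=\lambda+s/2$, and \eqref{EL} gives
\[
R=\tfrac12-\tfrac14s^2+sv-v'.
\]
Since $v>u$ just to the left of $x_1$, the left derivative satisfies
$v'(x_1)\le u'(x_1)\le|u(x_1)|+\delta$. Consequently,
\begin{equation}\label{exit}
R+(1+s)u_-\ge\tfrac12-\tfrac14s^2-u_+-\delta\quad\text{at }x_1.
\end{equation}
If $y_1\le x_1$, estimate \eqref{growthOmega} is all that we need.
In Steps~2 and~3 we assume that $x_1<y_1$.

\proofstep{Step 2. Growth while $u\le\eta$.}
On $[x_1,y_1)$, set $U(x)=u_-(x_1)e^{x_1-x}$ and $k=u+U$.
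Then $k(x_1)\le\eta$ and $k'\le|u|+\delta-U\le-k+3\eta$. Hence
\begin{equation}\label{krange}
-\tfrac54-\eta\le u\le k\le3\eta.
\end{equation}
Define
\[
Y=\rho\Bigl(R+(1+s)U+\tfrac7{10}s-\tfrac12+3\eta\Bigr).
\]
By Lemma~\ref{lem:bounds}, \eqref{exit}, and $0<s(x_1)\le1$,
\begin{equation}\label{Ybounds}
Y\le C\rho,\qquad Y(x_1)\ge\eta\rho(x_1).
\end{equation}
Since $(\rho R)'=2\rho q^3-u\phi$ and $(\rho(1+s)U)'=-U\phi$, we have
\begin{equation}\label{Yprime}
\frac{Y'}\rho=2q^3-\bigl(k+\tfrac7{10}\bigr)\bigl(3q^2-\tfrac34s^2\bigr)
+\tfrac7{10}-\tfrac12s+3\eta s.
\end{equation}
We bound this expression by means of $2q^3-3\kappa q^2\ge-\kappa_+^3$,
and write
\[
\Gamma(\kappa,s)=\tfrac34\kappa s^2-\kappa_+^3+\tfrac7{10}-\tfrac12s.
\]
Where $\phi\ge0$, the upper bound in \eqref{krange} gives
$Y'/\rho\ge\Gamma(\frac7{10},s)-C\eta$.
Where $\phi<0$, we have $s<0$, and the lower bound gives
$Y'/\rho\ge\Gamma(-\frac{11}{20},s)-C\eta$.
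With exact decimal coefficients,
\begin{align*}
\Gamma(\tfrac7{10},s)&=0.525s^2-0.5s+0.357\ge0.2,&&s\in\R,\\
\Gamma(-\tfrac{11}{20},s)&=-0.4125s^2-0.5s+0.7\ge0.05,&&-2\le s\le0.
\end{align*}
Thus $Y'\ge\rho/25$ if $\eta$ is small. By \eqref{Ybounds}, there is an
absolute constant $\gamma\in(0,\frac1{40}]$ such that
\begin{equation}\label{weakgrowth}
Y'\ge\gamma Y>0\quad\text{on }[x_1,y_1).
\end{equation}
Since $\rho$ is integrable, this shows that $y_1<\infty$.

\proofstep{Step 3. Faster growth where $u$ is small.}
Suppose that $x\in[x_1,y_1)$ satisfies
\begin{equation}\label{quiet}
|u(x)|\le\eta,\qquad\int_{-\infty}^xe^{2(y-x)}|u(y)|\,dy\le\eta.
\end{equation}
Then $|k|\le3\eta$ and $U\le4\eta$ at $x$.
From \eqref{Rupper} and \eqref{Yprime},
\[
\frac Y\rho\le0.25s^2-0.3s+0.5+C\eta,\qquad
\frac{Y'}\rho\ge\Gamma(\tfrac7{10},s)-C\eta.
\]
It follows that
\[
\frac1\rho\Bigl(Y'-\frac{11}{20}Y\Bigr)
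\ge0.3875s^2-0.335s+0.082-C\eta\ge0.009-C\eta.
\]
Fix $\eta$ so small that the right side is positive and Step~2 applies,
and set $\delta_0=\eta$. Then
\begin{equation}\label{stronggrowth}
Y'\ge\tfrac{11}{20}Y\quad\text{wherever \eqref{quiet} holds.}
\end{equation}

\proofstep{Step 4. The length of the gap.}
Let $a=\min\{\eta,|u(x_0)|\}$, and let $y_0$ be the last point of
$[x_0,y_1]$ at which $u\le-a$. Then $|u|\le\eta$ on $[y_0,y_1]$.
By Lemma~\ref{lem:sinh},
\[
y_1-y_0\ge\arsinh\frac a\delta+\arsinh\frac\eta\delta
\ge\log\frac{a\eta}{\delta^2}.
\]
Since $|u|\le2$, condition \eqref{quiet} holds for
$y_0+\frac12\log(2/\eta)\le x\le y_1$.
Use \eqref{growthOmega} up to $\min\{x_1,y_1\}$, and
\eqref{Ybounds}, \eqref{weakgrowth}, and \eqref{stronggrowth} after that
point. As $\gamma+\frac{21}{40}\le\frac{11}{20}$, we obtain
\[
\rho(x_0)\le C\exp\Bigl(-\gamma(y_1-x_0)-\tfrac{21}{40}(y_1-y_0)\Bigr)
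\rho(y_1).
\]
We also have $|u(x_0)|\le2a/\eta$, and $\rho(y_1)\le e^2\rho(y)$ for
$y\in[y_1,y_1+1]$. Therefore
\[
u(x_0)^2\rho(x_0)
\le C\delta^{21/20}\int_{x_0}^\infty e^{-\gamma(y-x_0)}\rho(y)\,dy.
\]
Integrate over $x_0\in\Omega\cap\{u<0\}$ and use $\int\rho\,dx\le3$.
\end{proof}

\subsection{Almost monotonicity}

\begin{proposition}\label{prop:uniform}
Every solution of \eqref{viscous} satisfies
\[
\|u(t)\|_{L^\infty}\le C\bigl(\|u(t_0)\|_{L^\infty}+t_0^{-1}\bigr),
\qquad0<t_0\le t\le1/\varepsilon.
\]
\end{proposition}

\begin{proof}
\proofstep{Step 1. Estimates at a fixed time.}
First let $u$ be a function satisfying \eqref{H} with
$\delta\le\delta_0$. By \eqref{nonlinear} and
Propositions~\ref{prop:cancel} and~\ref{prop:remainder},
\begin{equation}\label{static1}
-\int(uu'+p')\phi\,dx\le C\delta^{21/20}.
\end{equation}
The slope bound gives $u'\le3$, and hence $|u'|\le6-u'$.
Since $q\ge0$, \eqref{phiprime} yields
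\begin{equation}\label{static2}
\int u''\phi\,dx=-\int u'\phi'\,dx
\le C\int\rho|u'|\,dx\le C\int(6\rho+\rho'u)\,dx\le C.
\end{equation}

\proofstep{Step 2. The differential inequality.}
Now let $u$ solve \eqref{viscous}, and write $c(t)=c(u(t))$.
This function is locally Lipschitz by \eqref{clip}.
Let $t\in[t_0,1/\varepsilon]$ be a point of differentiability at which
$c(t)>2/(\delta_0t_0)$. After a reflection, we may assume that
$c(t)=c_+(u(t))$. By Proposition~\ref{prop:oleinik}, the function
$u(t)/c(t)$ satisfies \eqref{H} with $\delta=2/(tc(t))\le\delta_0$.
Let $\phi$ belong to its maximizer. Then
$c(\tau)\ge\int u(\tau)\phi\,dx$ for every $\tau$, with equality at
$\tau=t$. Hence, by \eqref{static1} and \eqref{static2},
\[
c'(t)=\int u_t\phi\,dx
\le Cc(t)^2\bigl(tc(t)\bigr)^{-21/20}+C\varepsilon c(t).
\]
Thus $y(t)=\max\{c(t),2/(\delta_0t_0)\}^{1/20}$ satisfies
\[
y'\le Ct^{-21/20}+C\varepsilon y
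\quad\text{almost everywhere on }[t_0,1/\varepsilon].
\]
Gronwall's inequality gives $y(t)\le C(y(t_0)+t_0^{-1/20})$, so that
$c(t)\le C(c(t_0)+t_0^{-1})$.
The result follows from \eqref{clip} and Lemma~\ref{lem:amplitude}.
\end{proof}

\section{Global well-posedness}\label{sec:global}

\begin{proof}[Proof of Theorems~\ref{thm:global},
\ref{thm:bound}, and~\ref{thm:oleinik}]
Uniqueness follows from Lemma~\ref{lem:stability}.
We construct the solution first for smooth compactly supported data
and then for general data. The case $u_0=0$ is trivial.

\proofstep{Step 1. Bounds independent of the viscosity.}
Let $0\ne u_0\in C_c^\infty$, and let $u^\varepsilon$ solve
\eqref{viscous} with $0<\varepsilon\le1$.
Combine \eqref{localbound} with Proposition~\ref{prop:uniform} for
$t_0=(2\|u_0\|_{L^\infty})^{-1}$. Likewise, combine
Proposition~\ref{prop:short} with Proposition~\ref{prop:uniform} for
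$t_0=(400[u_0])^{-1}$. For $0<t\le1/\varepsilon$, this gives
\begin{equation}\label{viscousbounds}
\|u^\varepsilon(t)\|_{L^\infty}
\le C\min\Bigl\{\|u_0\|_{L^\infty},\ [u_0]+\sqrt{[u_0]/t}\Bigr\}.
\end{equation}

\proofstep{Step 2. The inviscid limit.}
Fix $T>0$ and take $\varepsilon\le1/T$.
By \eqref{viscousbounds} and Proposition~\ref{prop:oleinik},
$u^\varepsilon_x$ is bounded above on $[0,T]\times\R$, uniformly in
$\varepsilon$. So $u^\varepsilon$ is bounded in
$L^\infty(0,T;BV_{\rm loc})$. The equation bounds $u^\varepsilon_t$ in
$L^\infty(0,T;W^{-2,\infty})$. By the Aubin--Lions--Simon lemma
\cite{Simon} and a diagonal argument, a subsequence converges to some
$u$ in $C([0,T];L^1_{\rm loc})$ for every $T$.
The uniform bound upgrades this to convergence in $C([0,T];L^1_w)$,
and $p_x^\varepsilon\to p_x$ locally uniformly. For convex $S$,
\[
S(u^\varepsilon)_t+F(u^\varepsilon)_x+S'(u^\varepsilon)p^\varepsilon_x
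\le\varepsilon S(u^\varepsilon)_{xx}.
\]
Passing to the limit gives \eqref{entropy}. The bounds
\eqref{smoothing} and \eqref{maxprinciple} follow from
\eqref{viscousbounds}. Estimate \eqref{oleinik} follows from
$u^\varepsilon_x\le\sqrt{(u^\varepsilon)^2+t^{-2}}+\varepsilon$.

\proofstep{Step 3. General data.}
Let $u_0\in\uloc$. Define $u_{0,j}$ by convolving $u_0\one_{[-j,j]}$
with a nonnegative mollifier of unit mass supported in $[-1/j,1/j]$.
Then $u_{0,j}\in C_c^\infty$, $u_{0,j}\to u_0$ in $L^1_w$, and
\[
[u_{0,j}]\le[u_0],\qquad\|u_{0,j}\|_{L^\infty}\le\|u_0\|_{L^\infty}.
\]
By \eqref{smoothing}, the corresponding solutions satisfy
\begin{equation}\label{integrable}
\int_0^t\|u_j(\tau)\|_{L^\infty}\,d\tau\le C(1+[u_0]t).
\end{equation}
Lemma~\ref{lem:stability} shows that $(u_j)$ is a Cauchy sequence in
$C([0,T];L^1_w)$ for every $T$. It is uniformly bounded for $t\ge t_1$
whenever $t_1>0$. Hence \eqref{entropy}, \eqref{smoothing}, and
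\eqref{oleinik} pass to the limit, and so does \eqref{maxprinciple}
when $u_0$ is bounded. The limit is a global entropy solution and
satisfies \eqref{integrable}.
Finally, apply Lemma~\ref{lem:stability} to two such solutions and take
the supremum over $a$. This gives \eqref{lipschitz}.
\end{proof}

\section{Examples}\label{sec:examples}

We close with three situations in which the quadratic energy gives no
uniform control of the amplitude.

\begin{example}[Bores and almost periodic waves]
For $A,B\in\R$, consider
\[
u_0=A\one_{x<0}+B\one_{x>0}\qquad\text{or}\qquad
u_0=A\sgn\sin x+B\sgn\sin(\sqrt2\,x).
\]
In both cases the solution is global and $|u|\le C(|A|+|B|)$ for all
time. In the second case, the translates of $u_0$ form a precompact
subset of $\uloc$; that is, $u_0$ is almost periodic in the sense of
Stepanov. The flow commutes with translations, so \eqref{lipschitz}
shows that $u(t)$ has the same property for every $t>0$.
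\end{example}

\begin{example}[Unbounded local energy]
Let
\[
u_0=\sum_{j\ge1}(-1)^jj\,\one_{[j,\,j+1/j)}.
\]
Then $\int_j^{j+1}u_0^2\,dx=j$, whereas $\|u_0\|_{\uloc}\le2$.
Theorem~\ref{thm:bound} gives
$\|u(t)\|_{L^\infty}\le C(1+t^{-1/2})$ for all $t>0$.
\end{example}

\begin{example}[Small dispersion]
For $\alpha>0$ and $\kappa\in\R$, consider
\[
u_t-\alpha^2u_{txx}+3\kappa u_x+4uu_x=\alpha^2(3u_xu_{xx}+uu_{xxx}).
\]
The substitution $\tilde u(t,x)=\kappa+u(\alpha t,\alpha(x-\kappa t))$
transforms this equation into \eqref{dp} and defines its entropy
solutions. For $u_0\in L^\infty$, estimate \eqref{maxprinciple} gives
\[
\sup_{\alpha>0}\ \sup_{t\ge0}\|u(t)+\kappa\|_{L^\infty}
\le C\|u_0+\kappa\|_{L^\infty}.
\]
Thus the amplitude stays bounded in the limit $\alpha\to0$, with no
sign condition on the momentum. For $\kappa=0$ and $u_0\in L^2$,
the bound obtained from \eqref{old} is of order $t/\alpha$.
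\end{example}

\end{document}
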